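\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\xs}{\bm x^{\natural}}
\newcommand{\xb}{\bar{\bm x}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Exact Sparse Phase Retrieval at the Cost of One Newton Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of an $s$-sparse signal $\xs\in\mathbb R^n$ from $m$ phaseless Gaussian measurements. Existing second-order methods spend $O(mn+ms^2)$ operations per iteration, and their iteration bounds grow with the dynamic range of the signal. We give a randomized algorithm that returns $\pm\xs$ exactly after $O(mn+ms^2)$ operations in total, from an initial guess of constant accuracy and $m=\Omega(s\log(en/s))$ measurements. Including initialization, $O(\kappa\log n)$ measurements suffice, where $\kappa\in[s,s^2]$ is an explicit function of the sorted entries of $\xs$. For $s\le n^{1/2-c}$, we prove a matching lower bound against low-degree tests for every signal profile with $\kappa\gg s$.
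\end{abstract}

\section{Introduction}

Sparse phase retrieval asks for a vector $\xs\in\mathbb R^n$ with at most $s$ nonzero entries, given sensing vectors $\bm a_i$ and the intensities
\begin{equation}\label{model}
y_i=|\langle\bm a_i,\xs\rangle|^2,\qquad i=1,\dots,m.
\end{equation}
It models imaging systems whose detectors lose the phase. Sparsity makes recovery possible when $m$ is much smaller than $n$.

Most provable algorithms compute a rough estimate and then refine it. Cai, Long, Wen and Ying \cite{CLWY} analyzed a Newton-type refinement that costs $O(mn+ms^2)$ operations per iteration. They showed that, with $m=\Omega(s^2\log n)$ Gaussian measurements, it converges quadratically after $O(\log R)$ iterations. Here $R=\|\xs\|/x^\natural_{\min}$, and $x^\natural_{\min}$ is the smallest nonzero magnitude in $\xs$. The ratio $R$ can be arbitrarily large, even when $n$ and $s$ are fixed. They also asked whether their refinement can be made to work with fewer samples, and whether initialization can have optimal sample complexity for a wider class of signals.

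In this paper we remove the iteration count from the running time, and we study how many samples each signal requires.

\subsection{Contributions}

\begin{enumerate}
\item We propose a refinement algorithm whose entire run costs $O(mn+ms^2)$ operations and whose output is exact. The cost depends neither on $R$ nor on a target accuracy, and it is linear in the input size when $s\le\sqrt n$. The guarantee needs $\Omega(s\log(en/s))$ measurements, uses no fresh samples, holds for all signals simultaneously, and extends to noisy data.

\item We obtain exact recovery without an initial guess from $O(\kappa_1\log n)$ measurements, where $\kappa_1\in[s,s^2]$ is defined in \eqref{kappa}. With time $n^{O(t)}$, a quantity $\kappa_t\le s^2/t$ replaces $\kappa_1$. We also lower the worst-case requirement from $s^2\log n$ to $s^2\log(en/s^2)$ for $s\le\sqrt n$.

\item For $s=o(\sqrt n)$ and every profile with $\kappa_t\ge16s$, we prove that tests of degree $\frac t4\log(n/s^2)$ need $\Omega(\kappa_t\log(n/s^2))$ measurements. In this restricted model of computation, this identifies the signals for which $O(s\log n)$ measurements are not enough.
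\end{enumerate}

\paragraph{Notation:} $\|\cdot\|$ is the Euclidean or spectral norm, $\odot$ is the entrywise product, $\sgn(0)=1$, and $\dist(\bm x,\bm z)=\min_\pm\|\bm x\pm\bm z\|$. The vector $\bm v_\cT$ is the restriction of $\bm v$ to $\cT$, padded with zeros when needed. The matrix $\bm B_\cT$ consists of the columns indexed by $\cT$, and $\bm M_{\cT,\cT}$ is a principal submatrix. The operator $\cH_p$ keeps $p$ entries of largest magnitude. We write $\cS=\supp(\xs)$ and $\xb=\xs/\|\xs\|$. The letters $c,C$ denote positive absolute constants.

\section{Problem Formulation and Related Work}

We fix the model and then compare our results with earlier guarantees.

\subsection{Problem Formulation}

Throughout, $n\ge2$, $\xs\ne\bm0$, $|\cS|\le s\le n$, and the rows $\bm a_i^T$ of $\bm A\in\mathbb R^{m\times n}$ are independent $\mathcal N(\bm0,\bm I_n)$ vectors. An \emph{operation} is an arithmetic operation, a comparison or a square root on real numbers, or a uniform random draw. To simplify operation counts we assume $\log m=O(\log n)$.

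The sample complexity will depend on how the energy of the signal is distributed. For $1\le p,t\le s$, put
\begin{equation}\label{kappa}
E_p=\|\cH_p(\xb)\|^2,\qquad \kappa_t=\max_{t\le p\le s}\frac{p}{E_p^2}.
\end{equation}
Both $E_p$ and $p/E_p$ are nondecreasing in $p$, and $E_s=1$. It follows that $s\le\kappa_t\le s^2/t$ and $\kappa_t\ge\kappa_1/t$. A signal with $s$ equal magnitudes has $\kappa_t=s^2/t$.

\begin{table}[t]
\centering\small
\caption{Guarantees for the refinement stage, up to constant factors. Here $\Gamma=mn+ms^2$, $R=\|\xs\|/x^\natural_{\min}$, and $\varepsilon$ is the relative error. GraHTP is analyzed for complex sensing vectors.}
\label{tab}
\begin{tabular}{lccc}
\toprule
Method & Measurements & Total operations & Error\\
\midrule
First-order \cite{JH,Sol} & $s\log(en/s)$ & $mn\log(1/\varepsilon)$ & $\varepsilon$\\
HTP \cite{HTP} & $s\log(en/s)$ & $\Gamma(\log m+\log R)$ & $0$\\
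Newton \cite{CLWY} & $s^2\log n$ & $\Gamma(\log\log(1/\varepsilon)+\log R)$ & $\varepsilon$\\
GraHTP \cite{DLY} & $s\log(en/s)$ per iteration & $\Gamma(\log\log(1/\varepsilon)+\log R)$ & $\varepsilon$\\
Algorithm \ref{alg} & $s\log(en/s)$ & $\Gamma$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

Thresholded gradient methods and alternating minimization converge linearly near the signal \cite{SPARTA,JH,Sol}; see \cite{CM} for approximately sparse signals. Exact local recovery from $O(s\log(en/s))$ measurements is known through linear programming \cite{HV} and through hard thresholding pursuit (HTP) \cite{HTP}. After \cite{CLWY}, quadratic convergence with fewer samples was proved using fresh measurements at each step \cite{DLY}, and in a different model with full-rank measurement matrices \cite{WHH}. Both results keep the initial $O(\log R)$ iterations.

For initialization, the bound $s^2\log n$ was improved to $(s/E_1)\log n$ in \cite{CLY}. The best bound we know of is due to Xu, Zhang and Wang \cite{XZW}. It is $G\log n$, where $G=\min_p\max\{p^2/E_p^2,\,s/E_p\}$. The quantity $\kappa_1$ comes from Xu, Wang and Eldar \cite{XWE}, who proved the upper bound $\kappa_1\log n$ for sparse PCA by growing a support estimate. Our doubling initialization carries their idea over to phase retrieval. Exhaustive search over small seeds \cite{DKWB} and the factor $\log(en/s^2)$ \cite{DM,Nov} also originate in sparse PCA. Evidence for a worst-case barrier near $s^2$ comes from reductions in a noisy model \cite{BB} and from low-degree bounds \cite{AV}. Our lower bound treats each profile separately and includes the logarithmic factor.

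\paragraph{Discussions:} Table \ref{tab} shows that Algorithm \ref{alg} saves a factor $\log m+\log R$ over the bound for HTP. In linear compressed sensing, greedy methods avoid any dependence on $R$ by running $O(s)$ iterations \cite{NV,Zhang}, at a total cost of $O(smn)$. Our method may also enlarge the support $O(s)$ times, but all these enlargements together read only $O(s\log n)$ rows of $\bm A$.

As for samples, we always have $\kappa_1\le G$. Indeed, $k/E_k^2\le p^2/E_p^2$ for $k\le p$, and $k/E_k^2\le s/E_p$ for $k\ge p$. The gap can be polynomial: the profile $E_p=\sqrt{p/s}$ has $\kappa_1=s$ and $G\asymp s^{4/3}$.

\section{Main Results}

We describe the refinement stage first, then the initialization, and then the guarantees.

\subsection{Proposed Algorithm}

Signs are least reliable at small measurements, so we discard the $\lfloor\alpha m\rfloor$ smallest $y_i$. The absolute constant $\alpha$ is fixed in Lemma \ref{gauss}. Let $\bm B$ have rows $\bm a_i^T/\sqrt m$ and let $\bm b$ have entries $\sqrt{y_i/m}$, over the remaining indices. Define
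\[
\bm r(\bm x)=\sgn(\bm B\bm x)\odot\bm b-\bm B\bm x,\qquad \sigma(\bm x)=\|\bm r(\bm x)\|.
\]
Thus $\sigma^2/2$ is the amplitude loss, and $\bm B^T\bm r(\bm x)$ is its negative generalized gradient. The algorithm maintains an iterate $\bm x$, a growing set $\cT$ of free variables, and a threshold $\tau$.

\subsubsection{Updating the free variables}

As in \cite{HTP}, we try the Gauss--Newton step
\begin{equation}\label{GN}
\bm x^+=\operatorname*{arg\,min}_{\supp(\bm w)\subseteq\cT}\ \|\bm B\bm w-\sgn(\bm B\bm x)\odot\bm b\|.
\end{equation}
We accept it if it halves $\sigma$. The matrix $\bm B_\cT^T\bm B_\cT$ does not depend on $\bm x$, and $\cT$ only grows. One Cholesky factorization, extended a column at a time, therefore serves the whole run.

\subsubsection{Enlarging the set of free variables}

If the step is rejected, a constant fraction of the error lies outside $\cT$. We then lower $\tau$ and look for gradient entries of size about $\tau$. Only accuracy $\tau/8$ is needed, so we use $\ell_2$-sampling \cite{CHW}. Drawing only as many rows as a greedy selection needs is also the idea behind online orthogonal matching pursuit \cite{SBA}.

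Write $\bm r=\bm r(\bm x)$ and $\sigma=\sigma(\bm x)$. One \emph{draw} picks a row $i$ with probability $r_i^2/\sigma^2$ and returns that row of $\bm B$ multiplied by $\sigma^2/r_i$. Let $L$ be the least odd integer with $L\ge64\log n$. We form $L$ independent averages of $\lceil520\sigma^2/\tau^2\rceil$ independent draws each, and let $\widehat{\bm g}(\bm x,\tau)$ be their coordinatewise median.

\begin{algorithm}[ht]
\caption{Gauss--Newton pursuit with sampled gradients}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Data $\{\bm a_i,y_i\}_{i=1}^m$, initial guess $\bm x^0$, tolerance $\varepsilon\ge0$.
\STATE $\bm x\leftarrow\bm x^0$, \ $\cT\leftarrow\supp(\bm x^0)$, \ $\tau\leftarrow\infty$.
\WHILE{$\sigma(\bm x)>\varepsilon$}
\STATE Compute $\bm x^+$ by \eqref{GN}.
\IF{$\sigma(\bm x^+)\le\sigma(\bm x)/2$}
\STATE \emph{Accept:} $\bm x\leftarrow\bm x^+$.
\ELSE
\STATE \emph{Expand:} $\tau\leftarrow\min\{\tau/2,\sigma(\bm x)\}$, then $\cT\leftarrow\cT\cup\{j:|\widehat g_j(\bm x,\tau)|\ge\tau/4\}$.
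\ENDIF
\ENDWHILE
\ENSURE $\bm x$.
\end{algorithmic}
\end{algorithm}

\subsubsection{Why the dynamic range does not matter}

An expansion reads $O((\sigma^2/\tau^2)\log n)$ rows. At that moment $\sigma^2$ is comparable to the energy of the missing entries, and most of this energy lies in entries of size $O(\tau)$. We charge a missing entry $x_j^\natural$ the amount $(x_j^\natural/\tau)^2$. Since $\tau$ at least halves each time, the charges to one entry form a geometric series with sum $O(1)$, however small the entry is. The total charge is $O(s)$.

\subsection{Initialization}\label{sec:init}

We use the pairwise comparison matrix of Mroueh and Rosasco \cite{MR}. With $m'=\lfloor m/2\rfloor$, let
\[
\bm M=\frac{\pi}{4m'}\sum_{k=1}^{m'}\sgn(y_{2k-1}-y_{2k})\big(\bm a_{2k-1}\bm a_{2k-1}^T-\bm a_{2k}\bm a_{2k}^T\big).
\]
Its diagonal, or its product with a vector, can be computed in $O(mn)$ operations. The truncated power step \cite{YZ} at level $p$ is
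\begin{equation}\label{power}
\bm u\leftarrow\cH_p(\bm M\bm u)/\|\cH_p(\bm M\bm u)\|.
\end{equation}
We set $\bm x^0=(\frac1m\sum_iy_i)^{1/2}\bm u$, where $\bm u$ comes from one of three procedures.
\begin{description}
\item[Single step.] Start from the coordinate vector $\bm e_j$ with the largest $M_{jj}$, and apply \eqref{power} once with $p=s$.
\item[Doubling with seed size $t$.] Start from a $t$-sparse unit vector maximizing $\bm u^T\bm M\bm u$, and put $p=t$. While $p<s$, replace $p$ by $\min\{2p,s\}$ and apply \eqref{power}.
\item[Screening.] For each $j$, let $\cJ_j$ index the $\min\{n,2s^2\}$ entries of $\bm M\bm e_j$ of largest magnitude. Let $\bm w$ maximize $\bm w^T\bm M\bm w$ over unit vectors supported in one of the sets $\cJ_j$. Put $\bm u=\cH_s(\bm w)$. This follows the approach of \cite{Nov}.
\end{description}
It is enough to maximize the quadratic forms to additive accuracy $\zeta/s$, for a constant $\zeta$ fixed in the proof. This takes polynomial time per support.

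\subsection{Theoretical Results}

All proofs are in Appendix \ref{proofs}.

\subsubsection{Noise-free case}

\begin{theorem}\label{local}
There are absolute constants $\gamma,c,C>0$ such that, if $m\ge Cs\log(en/s)$, then $\bm A$ has the following property with probability at least $1-e^{-cm}$. For all $s$-sparse $\xs$ and $\bm x^0$ with $\dist(\bm x^0,\xs)\le\gamma\|\xs\|$, Algorithm \ref{alg} with data \eqref{model} and $\varepsilon=0$ returns $\xs$ or $-\xs$ after
\[
O(mn+ms^2)
\]
operations, with probability at least $1-n^{-10}$ over its own draws.
\end{theorem}

The statement is uniform in $\bm x^0$, so both stages may use the same measurements.

\begin{theorem}\label{global}
Fix an $s$-sparse $\xs$. In each case below, the indicated initialization followed by Algorithm \ref{alg} with $\varepsilon=0$ returns $\pm\xs$ within the stated cost, with probability $1-O(n^{-10})$.
\begin{enumerate}
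\item[(i)] Single step, if $m\ge Cs^2\log n$. The total cost is $O(mn+ms^2)$.
\item[(ii)] Doubling with seed size $t$, if
\[
m\ge C\max_{t\le p\le s}\frac{p\log(en/p)}{E_p^2},
\]
and in particular if $m\ge C\kappa_t\log(en)$. The total cost is $O(mn\log(2s)+ms^2)$ for $t=1$, and $n^{O(t)}$ in general.
\item[(iii)] Screening, if $m\ge Cn_0\log(en/n_0)$ with $n_0=\min\{n,s^2\}$. The total cost is polynomial in $n$.
\end{enumerate}
\end{theorem}

Part (i) has the sample hypothesis of \cite[Theorem 3.1]{CLWY}. It replaces eventual quadratic convergence by exact recovery, at the cost of $O(1)$ iterations of that method. Parts (ii) and (iii) weaken the hypothesis. None of the procedures needs to know the numbers $E_p$.

\subsubsection{Noisy case}

Suppose now that $y_i=|\langle\bm a_i,\xs\rangle|^2+\eta_i$. The noise $\bm\eta$ may depend on $\bm A$.

\begin{theorem}\label{noisy}
There are absolute constants $c',C'>0$ such that, on the event of Theorem \ref{local}, the following holds for all $\xs,\bm x^0$ as in that theorem. If
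\[
\|\bm\eta\|\le c'\sqrt m\,\|\xs\|^2\qquad\text{and}\qquad\varepsilon\ge\frac{C'\|\bm\eta\|}{\sqrt m\,\|\xs\|},
\]
then, with probability at least $1-n^{-10}$ over its draws, Algorithm \ref{alg} stops after $O(mn+ms^2)$ operations and returns $\bm x$ with $\dist(\bm x,\xs)\le2\varepsilon$.
\end{theorem}

\subsubsection{A matching low-degree lower bound}

Ideally, $O(s\log n)$ measurements would suffice in polynomial time for every signal. We show that low-degree tests cannot achieve this, even when the largest entries of the signal are revealed.

Let $\|\xs\|=1$, let $p$ attain the maximum defining $\kappa_t$, and let $\cL$ index the $p$ largest entries of $\xs$ in magnitude. Consider two laws for $(\bm A,\bm y)$.
\begin{itemize}
\item Under $\mathbb P$, the coordinates of $\xs$ outside $\cL$ are permuted uniformly at random, and the resulting signal is measured as in \eqref{model}.
\item Under $\mathbb Q$, we have $y_i=(\langle\bm a_i,\xs_\cL\rangle+\sqrt{1-E_p}\,\xi_i)^2$, where the $\xi_i$ are independent $\mathcal N(0,1)$ variables, independent of $\bm A$.
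\end{itemize}
If $m>s$ and $E_p<1$, then under $\mathbb Q$ almost surely no $s$-sparse vector fits the data. This is because $\bm y$ has a density given $\bm A$, while the measurements of $s$-sparse vectors form a null set. Hence an algorithm that recovers every rearrangement of $\xs$ distinguishes the two laws.

A \emph{test of degree $D$} is a function $f\in L^2(\mathbb Q)$ that is a polynomial of degree at most $D$ in the entries of $\bm A_{\cL^c}$. Its coefficients may depend arbitrarily on $(\bm A_\cL,\bm y)$.

\begin{theorem}\label{lower}
Let $s^2\le n$ and $\kappa_t\ge16s$. If
\[
m\le\frac{\kappa_t}{300}\log\frac n{s^2}\qquad\text{and}\qquad D\le\frac t4\log\frac n{s^2},
\]
then every test $f$ of degree $D$ satisfies
\[
(\E_{\mathbb P}f-\E_{\mathbb Q}f)^2\le\big(e^{2s/\sqrt n}-1\big)\operatorname{Var}_{\mathbb Q}(f).
\]
\end{theorem}

For $s=o(\sqrt n)$, the difference of the means is thus negligible compared with the fluctuations of the test. Degree $O(t\log n)$ is a customary proxy for time $n^{O(t)}$; see \cite{KWB,DKWB}. With this proxy, Theorems \ref{global}(ii) and \ref{lower} match up to constants whenever $s\le n^{1/2-c}$ and $\kappa_t\ge16s$.

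In this range of $s$ we obtain a dichotomy. If $\kappa_1=O(s)$, that is, if $E_p=\Omega(\sqrt{p/s})$ for all $p$, then $O(s\log n)$ measurements suffice in polynomial time. If $\kappa_1/s\to\infty$, then tests of degree $O(\log n)$ need $\Omega(\kappa_1\log n)$ measurements. To see this, take a large constant $t$ and use $\kappa_t\ge\kappa_1/t$.

\section{Conclusions and Discussions}

We have shown that the refinement stage of real sparse phase retrieval can be completed exactly, from $O(s\log(en/s))$ measurements, at the cost of one Newton iteration. We have also given upper and lower bounds on the number of measurements that each signal profile requires.

Several limitations remain. Theorem \ref{lower} does not prove hardness for all polynomial-time algorithms, and low-degree predictions are known to fail for some problems \cite{JV}. In particular, lattice methods can exploit noiseless data from discrete-valued signals \cite{GKZ}, although our proof also covers continuously distributed magnitudes. We have no lower bound for individual profiles when $s>\sqrt n$. Exact termination relies on the signs being discrete, so the argument does not extend to complex measurements. Finally, our constants are very conservative, and we have not tested the algorithm numerically.

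\appendix
\section{Proofs}\label{proofs}

We state the lemmas in Appendix \ref{lemmas}, prove them in Appendix \ref{lemmaproofs}, and prove the theorems in Appendix \ref{thmproofs}.

Besides the inequalities of Hoeffding and Bernstein, we use two standard facts \cite{Ver}. First, with probability at least $1-2e^{-u^2/2}$, all singular values of an $N\times k$ standard Gaussian matrix lie between $\sqrt N-\sqrt k-u$ and $\sqrt N+\sqrt k+u$. Second, for $\rho\le1$, the unit sphere of $\mathbb R^k$ has a $\rho$-net of size at most $(1+2/\rho)^k$.

\subsection{Technical Lemmas}\label{lemmas}

Fix $\delta=10^{-3}$. The first lemma defines the event in Theorem \ref{local}.

\begin{lemma}\label{gauss}
There are absolute constants $\alpha,\theta\in(0,1)$ such that, if $m\ge Cs\log(en/s)$, then with probability at least $1-e^{-cm}$ every $4s$-sparse unit vector $\bm v$ satisfies:
\begin{enumerate}
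\item[(a)] $\big|\|\bm A\bm v\|^2/m-1\big|\le\delta/2$;
\item[(b)] $\|(\bm A\bm v)_\cW\|\le\delta\sqrt m$ whenever $|\cW|\le\alpha m$;
\item[(c)] $|\langle\bm a_i,\bm v\rangle|<2\theta$ for at most $\alpha m/4$ indices $i$.
\end{enumerate}
\end{lemma}

Lemmas \ref{resid}--\ref{sample} assume this event and $\alpha m\ge1$. By (a) and (b), whichever rows are discarded,
\begin{equation}\label{rip}
\|\bm B_\cJ^T\bm B_\cJ-\bm I\|\le\delta\qquad\text{whenever }|\cJ|\le4s.
\end{equation}
Choose the sign of $\xs$ nearest to $\bm x^0$, and put
\[
d(\bm x)=\|\xs-\bm x\|,\qquad\gamma=\frac{\theta\sqrt\alpha}5,\qquad\mu=\frac{\|\bm\eta\|}{\theta\sqrt m\,\|\xs\|}.
\]
These lemmas also assume $\mu\le\gamma\|\xs\|$ and $\varepsilon\ge2\mu/\delta$. These are the hypotheses of Theorem \ref{noisy} with $c'=\theta\gamma$ and $C'=2/(\delta\theta)$.

The next lemma says that the residual is almost linear near the signal.

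\begin{lemma}\label{resid}
Every retained measurement satisfies $y_i\ge\theta^2\|\xs\|^2$. Suppose $|\supp(\bm x)\cup\cS|\le3s$ and $d=d(\bm x)\le2\gamma\|\xs\|$. Then
\[
\|\bm r(\bm x)-\bm B(\xs-\bm x)\|\le2\delta d+\mu,\qquad|\sigma(\bm x)-d|\le3\delta d+\mu.
\]
If also $2d+\mu<\theta\|\xs\|/\sqrt m$, then $\sgn(\bm B\bm x)=\sgn(\bm B\xs)$.
\end{lemma}

Call a state $(\bm x,\cT)$ \emph{admissible} if $\supp(\bm x)\subseteq\cT$, $|\cT\cup\cS|\le3s$, and $d(\bm x)\le\gamma\|\xs\|$. The next two lemmas describe one pass through the loop.

\begin{lemma}\label{step}
Let $(\bm x,\cT)$ be admissible with $\sigma=\sigma(\bm x)>\varepsilon$. Put $d=d(\bm x)$ and $\beta=\|\xs_{\cT^c}\|$. Then:
\begin{enumerate}
\item[(a)] $\mu\le\delta d$ and $\beta\le2\sigma$;
\item[(b)] $\bm z=\bm B^T\bm r(\bm x)-(\xs-\bm x)$ satisfies $\|\bm z_\cJ\|\le5\delta\sigma$ whenever $|\cJ|\le s$;
\item[(c)] if $\bm x^+$ is accepted, then $d(\bm x^+)\le0.6\,d$, and otherwise $\sigma^2\le5\beta^2$.
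\end{enumerate}
\end{lemma}

Call $\widehat{\bm g}=\widehat{\bm g}(\bm x,\tau)$ \emph{accurate} if $\|\widehat{\bm g}-\bm B^T\bm r(\bm x)\|_\infty\le\tau/8$.

\begin{lemma}\label{expand}
In the setting of Lemma \ref{step}, let $\widehat{\bm g}$ be accurate and let $\cT'=\cT\cup\{j:|\widehat g_j|\ge\tau/4\}$. Then
\begin{align}
\min\{s,|\cT'\setminus(\cT\cup\cS)|\}&\le1600\,\delta^2\sigma^2/\tau^2,\label{false}\\
\|\xs_{(\cT')^c}\|^2&\le\sum_{j:\,|x_j^\natural|\le\tau/2}(x_j^\natural)^2+400\,\delta^2\sigma^2.\label{miss}
\end{align}
\end{lemma}

\begin{lemma}\label{sample}
For any $\bm x$ with $\sigma(\bm x)>0$ and any $\tau>0$, the estimate $\widehat{\bm g}(\bm x,\tau)$ is accurate with probability at least $1-n^{-17}$.
\end{lemma}

The last lemma concerns initialization, for a fixed signal and noise-free data. Put $\bm\Delta=\bm M-\xb\xb^T$ and $\Delta_p=\max_{|\cJ|\le2p}\|\bm\Delta_{\cJ,\cJ}\|$.

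\begin{lemma}\label{spec}
Let $0<\lambda\le1$ and $1\le p\le n$.
\begin{enumerate}
\item[(a)] For fixed $\cJ$, we have $\Pr(\|\bm\Delta_{\cJ,\cJ}\|>\lambda)\le2\cdot9^{|\cJ|}e^{-cm\lambda^2}$.
\item[(b)] If $m\ge C\lambda^{-2}p\log(en/p)$, then $\Pr(\Delta_p>\lambda)\le n^{-12}$.
\item[(c)] Let $p\le s$, and let $\bm u$ be a $p$-sparse unit vector with $|\langle\bm u,\xb\rangle|\sqrt{E_p}>\Delta_p$. Then \eqref{power} is well defined, and its output $\bm u^+$ satisfies
\[
|\langle\bm u^+,\xb\rangle|\ge\sqrt{E_p}-2\Delta_p/|\langle\bm u,\xb\rangle|.
\]
\end{enumerate}
\end{lemma}

\subsection{Proofs of Technical Lemmas}\label{lemmaproofs}

\begin{proof}[Proof of Lemma \ref{gauss}]
Choose $\alpha$ with $\sqrt\alpha\le\delta/4$ and $\alpha\log(e/\alpha)\le\delta^2/16$, and set $\theta=\alpha/48$. Let $k=\min\{4s,n\}$. There are at most $(en/k)^k$ supports of size $k$. By taking $C$ large, we can make $k\log(en/k)/m$ smaller than any given constant. In particular, we may assume $\sqrt k\le\delta\sqrt m/10$.

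For (a), apply the singular value bound with $u=\delta\sqrt m/10$ to each $m\times k$ submatrix, and take a union bound.

For (b), apply it with $u=\delta\sqrt m/2$ to each $\lfloor\alpha m\rfloor\times k$ submatrix. Each fails with probability at most $2e^{-\delta^2m/8}$, and there are at most $(e/\alpha)^{\alpha m}\le e^{\delta^2m/16}$ choices of rows.

For (c), put $\rho=\theta\sqrt\alpha/4$ and take a $\rho$-net of the unit sphere on each support. A net point $\bm v_0$ has $\Pr(|\langle\bm a_i,\bm v_0\rangle|<3\theta)\le3\theta=\alpha/16$. By Hoeffding's inequality and a union bound, with probability $1-e^{-cm}$ every net point has at most $\alpha m/8$ such indices. Given $\bm v$, choose $\bm v_0$ on the same support with $\|\bm v-\bm v_0\|\le\rho$. By (a), at most $2m\rho^2/\theta^2=\alpha m/8$ indices have $|\langle\bm a_i,\bm v-\bm v_0\rangle|>\theta$. Outside these two sets of indices, $|\langle\bm a_i,\bm v\rangle|\ge2\theta$.
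\end{proof}

\begin{proof}[Proof of Lemma \ref{resid}]
At most $m\mu^2/(9\theta^2\|\xs\|^2)\le\alpha m/4$ indices have $|\eta_i|>3\theta^2\|\xs\|^2$. Together with Lemma \ref{gauss}(c), this shows that at most $\alpha m/2\le\lfloor\alpha m\rfloor$ indices have $y_i<\theta^2\|\xs\|^2$. All of them are discarded. At a retained index we therefore have $\big|\sqrt{y_i}-|\langle\bm a_i,\xs\rangle|\big|\le|\eta_i|/(\theta\|\xs\|)$. Hence
\[
\big\|\bm b-|\bm B\xs|\big\|\le\mu.
\]
Let $\bm h=\xs-\bm x$, and let $\cW$ be the set of rows where $\sgn(\bm B\bm x)$ and $\sgn(\bm B\xs)$ differ. On $\cW$ we have $|(\bm B\xs)_i|\le|(\bm B\bm h)_i|$. Consequently,
\[
\theta\|\xs\|\sqrt{|\cW|/m}\le\|\bm b_\cW\|\le\|\bm B\bm h\|+\mu\le2d+\mu\le5\gamma\|\xs\|.
\]
This gives $|\cW|\le\alpha m$. It also gives $\cW=\emptyset$ under the last hypothesis of the lemma. Next,
\[
\bm r(\bm x)-\bm B\bm h=\sgn(\bm B\bm x)\odot(\bm b-|\bm B\xs|)-2(\bm B\xs)_\cW.
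\]
By Lemma \ref{gauss}(b), its norm is at most $\mu+2\|(\bm B\bm h)_\cW\|\le\mu+2\delta d$. The bound on $\sigma(\bm x)$ follows because $|\|\bm B\bm h\|-d|\le\delta d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Lemma \ref{resid} gives $2\mu/\delta<\sigma\le(1+3\delta)d+\mu$, so $\mu\le\delta d$. Put $\bm h=\xs-\bm x$ and $\bm e=\bm r(\bm x)-\bm B\bm h$. Then
\[
\|\bm e\|\le3\delta d,\qquad|\sigma-d|\le4\delta d.
\]
Since $\beta\le d$, part (a) follows. For (b), write $\bm z=(\bm B^T\bm B-\bm I)\bm h+\bm B^T\bm e$. By \eqref{rip}, $\|\bm z_\cJ\|\le\delta d+3\delta d\sqrt{1+\delta}\le5\delta\sigma$.

For (c), note that $\sgn(\bm B\bm x)\odot\bm b=\bm B\xs+\bm e$. The normal equations give
\[
\bm x^+_\cT-\xs_\cT=(\bm B_\cT^T\bm B_\cT)^{-1}\bm B_\cT^T(\bm B\xs_{\cT^c}+\bm e).
\]
By \eqref{rip}, this vector has norm at most $(\delta\beta+3\delta d\sqrt{1+\delta})/(1-\delta)\le5\delta d$. Thus $d(\bm x^+)\le\beta+5\delta d\le2d$. Lemma \ref{resid} now applies to $\bm x^+$ and yields $|\sigma(\bm x^+)-d(\bm x^+)|\le7\delta d$.

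If the step is accepted, then $d(\bm x^+)\le\sigma/2+7\delta d\le0.6\,d$. Otherwise $\beta\ge\sigma/2-12\delta d\ge0.48\,\sigma$, so $\sigma^2\le5\beta^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expand}]
For $j\notin\cT$ we have $(\bm B^T\bm r(\bm x))_j=x_j^\natural+z_j$. Every $j\in\cT'\setminus(\cT\cup\cS)$ therefore has $|z_j|\ge\tau/8$. Apply Lemma \ref{step}(b) to these indices, or to $s$ of them if there are more. This gives \eqref{false}.

If $j\notin\cT'$ and $|x_j^\natural|>\tau/2$, then $|x_j^\natural+z_j|<3\tau/8$, and so $|z_j|\ge|x_j^\natural|/4$. There are at most $s$ such indices. By Lemma \ref{step}(b), they contribute at most $16(5\delta\sigma)^2$ to the left side of \eqref{miss}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sample}]
Coordinate $j$ of a draw has mean $(\bm B^T\bm r)_j$. Its second moment is at most $\sigma^2\sum_iB_{ij}^2\le(1+\delta)\sigma^2$. By Chebyshev's inequality, one average errs by more than $\tau/8$ in this coordinate with probability at most $64(1+\delta)/520<1/8$. By Hoeffding's inequality, the median does so with probability at most $e^{-2(3/8)^2L}\le n^{-18}$. Sum over $j$.
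\end{proof}

\begin{proof}[Proof of Lemma \ref{spec}]
Split each $\bm a_i$ into its independent components along $\xb$ and orthogonal to $\xb$. The signs in $\bm M$ depend only on the former. The cross terms have mean zero, and the orthogonal terms cancel in expectation within each pair. For independent standard normal $\xi,\xi'$ we have $\E|\xi^2-\xi'^2|=\E|\xi-\xi'|\,\E|\xi+\xi'|=4/\pi$. Hence $\E\bm M=\xb\xb^T$.

For a fixed unit vector $\bm u$, the form $\bm u^T\bm\Delta\bm u$ is an average of $m'$ independent centered variables with subexponential norm $O(1)$. Bernstein's inequality gives $\Pr(|\bm u^T\bm\Delta\bm u|>\lambda/2)\le2e^{-cm\lambda^2}$. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on a $1/4$-net. This proves (a). Part (b) follows by a union bound over supports, since $p\log(en/p)\ge\log n$.

For (c), let $a=\langle\bm u,\xb\rangle$ and $\bm v=\sgn(a)\cH_p(\xb)/\sqrt{E_p}$. Then $\bm v^T\bm M\bm u\ge|a|\sqrt{E_p}-\Delta_p>0$, so $\bm M\bm u\ne\bm0$. Among $p$-sparse unit vectors, $\bm u^+$ has the largest inner product with $\bm M\bm u$. Therefore $a\langle\bm u^+,\xb\rangle+\Delta_p\ge|a|\sqrt{E_p}-\Delta_p$.
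\end{proof}

\subsection{Proofs of Theorems}\label{thmproofs}

\subsubsection{Proof of Theorems \ref{local} and \ref{noisy}}

Theorem \ref{local} is the case $\bm\eta=\bm0$, $\varepsilon=0$ of Theorem \ref{noisy}, so we prove both together on the event of Lemma \ref{gauss}.

\paragraph{Step 1: the expansions.} At the $k$th expansion, let $\sigma_k=\sigma(\bm x)$, let $\tau_k$ be the new threshold, and let $\beta_k=\|\xs_{\cT^c}\|$ before $\cT$ is enlarged. Put $q_k=\sigma_k^2/\tau_k^2\ge1$ and $q_0=0$.

We claim that, if the first $k-1$ estimates are accurate and a $k$th expansion occurs, then all states before that expansion are admissible and
\begin{equation}\label{budget}
q_1+\dots+q_k\le27s.
\end{equation}
We argue by induction on $k$. The initial state is admissible, and accepted steps preserve admissibility by Lemma \ref{step}(c). By the induction hypothesis, the right sides of \eqref{false} for the first $k-1$ expansions sum to at most $1600\delta^2\cdot27s<s$. These expansions have therefore added fewer than $s$ indices outside $\cS$. Hence $|\cT\cup\cS|\le3s$, which proves admissibility.

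To prove \eqref{budget}, define
\[
\psi(\tau)=\tau^{-2}\sum_{j:\,|x_j^\natural|\le2\tau}(x_j^\natural)^2.
\]
Fix $l\le k$. Lemma \ref{step}(c) gives $q_l\le5\beta_l^2/\tau_l^2$. If $\tau_l=\sigma_l$, then every missing entry has magnitude at most $\beta_l\le2\tau_l$, so $q_l\le5\psi(\tau_l)$. Otherwise $l\ge2$ and $\tau_l=\tau_{l-1}/2$. Since $\cT$ does not change between expansions, \eqref{miss} then gives $\beta_l^2\le\tau_l^2\psi(\tau_l)+400\delta^2\sigma_{l-1}^2$. In both cases,
\begin{equation}\label{rec}
q_l\le5\psi(\tau_l)+0.008\,q_{l-1}.
\end{equation}
The thresholds at least halve at each expansion, so
\[
\sum_{l\le k}\psi(\tau_l)=\sum_{j\in\cS}\ \sum_{l\le k:\,\tau_l\ge|x_j^\natural|/2}\frac{(x_j^\natural)^2}{\tau_l^2}\le4s\sum_{i\ge0}4^{-i}=\frac{16s}3.
\]
Summing \eqref{rec} gives $0.992\sum_{l\le k}q_l\le80s/3$, which proves \eqref{budget}.

Since $q_l\ge1$, the claim forces $k\le27s$. A first inaccurate estimate can thus occur only among the first $27s$ expansions. By Lemma \ref{sample}, applied conditionally on the past, this has probability at most $27s\,n^{-17}\le n^{-10}$. From now on assume that all estimates are accurate. Then there are at most $27s$ expansions. The admissibility argument above also applies after the last one, so every state is admissible.

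\paragraph{Step 2: the accepted steps.} As in \cite{HTP}, we use the fact that the signs eventually become exact. Let $d_*=\theta\|\xs\|/(3\sqrt m)$. Initially $d(\bm x)\le\sqrt m\,d_*$, and each accepted step multiplies $d(\bm x)$ by at most $0.6$. So at most $1+\log m$ accepted steps start from $d(\bm x)>d_*$.

Consider an accepted step from $\bm x$ with $d(\bm x)\le d_*$, and suppose that the algorithm does not stop at $\bm x^+$. By Lemmas \ref{step}(a) and \ref{resid}, both $\sgn(\bm B\bm x)$ and $\sgn(\bm B\bm x^+)$ equal $\sgn(\bm B\xs)$. The next pass solves the same least-squares problem and finds $\bm x^+$ again. Since $\sigma(\bm x^+)>0$, that pass is an expansion. There are therefore at most $27s+1$ accepted steps of this kind.

The loop thus ends after $O(s+\log m)$ passes. At that point, Lemma \ref{resid} gives $d(\bm x)\le(\varepsilon+\mu)/(1-3\delta)\le2\varepsilon$.

\paragraph{Step 3: the cost.} Forming $\bm B$ and $\bm b$ takes $O(mn)$ operations. Adding one index to $\cT$ and extending the Cholesky factor takes $O(ms)$, and this happens at most $3s$ times. Given the factor, computing \eqref{GN} and the residuals takes $O(ms)$ per pass.

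At an expansion, the cumulative sampling probabilities take $O(m)$ operations. Each draw then takes $O(n+\log m)=O(n)$, and medians are found in linear time. By \eqref{budget}, there are $O(s\log n)$ draws in all. The total is
\[
O\big(mn+ns\log n+ms(s+\log m)\big).
\]
We have $s\log m\le s^2+\log^2m=O(s^2+n)$. If $s\le n^{2/3}$, then $s\log n=O(m)$. Otherwise $ns\log n=O(s^3)=O(ms^2)$. In either case the total is $O(mn+ms^2)$.\qed

\subsubsection{Proof of Theorem \ref{global}}

Let $\zeta=\gamma^2/64$. Each hypothesis implies $m\ge Cs\log(en/s)$ with $C$ as large as we wish. Hence, with probability $1-O(n^{-10})$, the event of Theorem \ref{local} holds and, by Bernstein's inequality, $|(\frac1m\sum_iy_i)^{1/2}-\|\xs\||\le\zeta\|\xs\|$. Since $\|\bm u\|\le1$ and $\zeta+2\sqrt{8\zeta}\le\gamma$, it suffices to prove
\begin{equation}\label{goal}
\dist(\bm u,\xb)\le2\sqrt{8\zeta}.
\end{equation}
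Note that a unit vector $\bm w$ with $|\langle\bm w,\xb\rangle|\ge1-4\zeta$ has $\dist(\bm w,\xb)\le\sqrt{8\zeta}$.

\paragraph{Part (ii).} By Lemma \ref{spec}(b), with probability at least $1-n^{-11}$ we have $\Delta_p\le\zeta E_p$ for all $t\le p\le s$. We show by induction that the vector at level $p$ satisfies
\[
|\langle\bm u,\xb\rangle|\ge(1-4\zeta)\sqrt{E_p}.
\]
Comparing the seed with $\cH_t(\xb)/\sqrt{E_t}$ gives $\langle\bm u,\xb\rangle^2\ge E_t-2\Delta_t-\zeta/s\ge(1-3\zeta)E_t$, which is the base case. When the level rises from $p'$ to $p\le2p'$, we have $E_p\le2E_{p'}$. The input therefore satisfies $|\langle\bm u,\xb\rangle|\ge\sqrt{E_p}/2$, and Lemma \ref{spec}(c) completes the induction. At $p=s$ we obtain \eqref{goal}.

There are at most $\lceil\log_2s\rceil$ power steps, each costing $O(mn)$. The seed costs $O(mn)$ for $t=1$, and $n^{O(t)}$ in general.

\paragraph{Part (i).} Lemma \ref{spec}(b) gives $\Delta_1\le\zeta/s\le\zeta E_1$ and $\Delta_s\le\zeta/\sqrt s$. As above, the seed has $|\langle\bm u,\xb\rangle|\ge1/(2\sqrt s)$. By Lemma \ref{spec}(c), one step raises this to at least $1-4\zeta$. The cost is $O(mn)$.

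\paragraph{Part (iii).} Lemma \ref{spec}(b) gives $\Delta_{n_0}\le\zeta$. Let $j$ index a largest entry of $\xb$ in magnitude, so that $|\bar x_j|\ge1/\sqrt s$. We claim that $\|\xb_{\cJ_j^c}\|\le2\zeta$.

This is trivial if $2s^2\ge n$, so suppose $2s^2<n$. Since $\log n\le3s\log(en/s^2)$, Lemma \ref{spec}(a) gives $\|\bm\Delta_{\cS,\cS}\|\le\zeta/\sqrt s$ with probability at least $1-n^{-12}$. Choose $s^2$ indices in $\cJ_j\setminus\cS$. On these indices $\bm M\bm e_j$ equals $\bm\Delta\bm e_j$, so its restriction has norm at most $\zeta$. One of these entries thus has magnitude at most $\zeta/s$. By the definition of $\cJ_j$, so does every entry of $\bm M\bm e_j$ outside $\cJ_j$. Restricting $\bar x_j\xb=\bm M\bm e_j-\bm\Delta\bm e_j$ to $\cS\setminus\cJ_j$ gives
\[
|\bar x_j|\,\|\xb_{\cJ_j^c}\|\le\sqrt s\cdot\zeta/s+\zeta/\sqrt s,
\]
which proves the claim.

Comparing $\bm w$ with $\xb_{\cJ_j}/\|\xb_{\cJ_j}\|$ now yields $\langle\bm w,\xb\rangle^2\ge1-4\zeta^2-2\zeta-\zeta/s\ge1-4\zeta$. Finally, $\cH_s(\bm w)$ is a nearest $s$-sparse vector to $\bm w$, so $\dist(\cH_s(\bm w),\xb)\le2\dist(\bm w,\xb)$. This gives \eqref{goal}. The procedure solves $n$ approximate eigenvalue problems, so its cost is polynomial.\qed

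\subsubsection{Proof of Theorem \ref{lower}}

Write $E=E_p$. Since $E^2=p/\kappa_t\le1/16$, we have $E\le1/4$. Also $s^2\ge\kappa_t\ge16s$, so $s\ge16$ and $n-p\ge n/2$. Under $\mathbb P$ the signal is $\xs_\cL+\sqrt{1-E}\,\bm v$. Here $\bm v$ is an $s$-sparse unit vector on $\cL^c$ with a permutation-invariant law, and
\[
\|\bm v\|_\infty^2\le\frac{E}{p(1-E)}\le w:=\frac{4E}{3p}.
\]
We use nothing else about $\bm v$, so its magnitudes could also be random.

Let $\bm z_i$ be the restriction of $\bm a_i$ to $\cL^c$, and let $\omega_i=((\bm a_i)_\cL,y_i)$. Under $\mathbb P$, put $\xi_i=\langle\bm z_i,\bm v\rangle$. The pairs $(\omega_i,\xi_i)$ are then i.i.d., are independent of $\bm v$, and have the same law as under $\mathbb Q$. Under $\mathbb Q$, the $\bm z_i$ are independent of $\omega=(\omega_i)_{i\le m}$.

\paragraph{Step 1: Hermite expansion.} We follow a standard calculation, as in \cite{MW}. Let $\varphi_k$ be the orthonormal Hermite polynomials, and write $\varphi_{\nu_i}$ for their product over the coordinates of a multi-index $\nu_i$. For $\nu=(\nu_1,\dots,\nu_m)$, put $\Phi_\nu=\prod_i\varphi_{\nu_i}(\bm z_i)$. A test of degree $D$ has the form $f=\sum_{|\nu|\le D}f_\nu(\omega)\Phi_\nu$, and $\operatorname{Var}_{\mathbb Q}(f)\ge\sum_{\nu\ne0}\E f_\nu^2$. The term $\nu=0$ has the same mean under both laws. By Cauchy--Schwarz,
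\[
(\E_{\mathbb P}f-\E_{\mathbb Q}f)^2\le V\operatorname{Var}_{\mathbb Q}(f),\qquad V:=\sum_{1\le|\nu|\le D}\E\big(\E_{\mathbb P}[\Phi_\nu\mid\omega]\big)^2.
\]
Given $\xi_i$ and $\bm v$, the vector $\bm z_i$ has law $\mathcal N(\xi_i\bm v,\bm I-\bm v\bm v^T)$. Hence, for every $\bm u$,
\[
\E_{\mathbb P}\big[e^{\langle\bm u,\bm z_i\rangle-\|\bm u\|^2/2}\mid\xi_i,\bm v\big]=e^{\langle\bm u,\bm v\rangle\xi_i-\langle\bm u,\bm v\rangle^2/2}.
\]
Comparing coefficients gives $\E_{\mathbb P}[\varphi_{\nu_i}(\bm z_i)\mid\xi_i,\bm v]=\sqrt{k!/\nu_i!}\,\bm v^{\nu_i}\varphi_k(\xi_i)$, where $k=|\nu_i|$.

Let $\lambda_k=\E(\E[\varphi_k(\xi_1)\mid\omega_1])^2$, so that $\lambda_0=1$ and $0\le\lambda_k\le1$. Let $\bm v'$ be an independent copy of $\bm v$. By independence, the term of $V$ indexed by $\nu$ equals
\[
\E\prod_i\lambda_{|\nu_i|}\frac{|\nu_i|!}{\nu_i!}(\bm v\odot\bm v')^{\nu_i}.
\]
The multinomial theorem now gives
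\begin{equation}\label{V}
V=\sum_{k=1}^Dc_k\,\E\langle\bm v,\bm v'\rangle^k,\qquad\text{where}\quad\sum_{k\ge0}c_k\rho^k=\Big(\sum_{k\ge0}\lambda_k\rho^k\Big)^m.
\end{equation}

\paragraph{Step 2: the linear coefficient is $O(E)$.} Let $X=\langle\bm a_1,\xs_\cL\rangle/\sqrt E$ and $Y=\sqrt E\,X+\sqrt{1-E}\,\xi_1$. Both are standard normal, and $y_1=Y^2$. Given $(\bm a_1)_\cL$, the variable $Y$ has law $\mathcal N(\sqrt E\,X,1-E)$. Hence
\[
\big|\E[Y\mid\omega_1]\big|=|Y|\tanh\frac{\sqrt E\,|XY|}{1-E}\le\frac43\sqrt E\,|X|Y^2.
\]
H\"older's inequality gives $\E X^2Y^4\le15$. Since $\xi_1=(Y-\sqrt E\,X)/\sqrt{1-E}$, we obtain
\[
\lambda_1\le\tfrac43E\big(\tfrac43\sqrt{15}+1\big)^2\le51E.
\]
For $0\le\rho\le4E/3$ we have $\rho\le1/3$, and so $\sum_{k\ge2}\rho^k\le2E\rho$. Therefore
\begin{equation}\label{gen}
\sum_{k\ge0}c_k\rho^k\le e^{53mE\rho}\qquad(0\le\rho\le4E/3).
\end{equation}

\paragraph{Step 3: overlap of the supports.} Let $N=|\supp(\bm v)\cap\supp(\bm v')|$. Then $|\langle\bm v,\bm v'\rangle|\le Nw$, and
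\[
\Pr(N=\ell)\le\binom s\ell\Big(\frac s{n-p}\Big)^\ell\le\frac{(2s^2/n)^\ell}{\ell!}.
\]
The event $N=0$ contributes nothing to \eqref{V}. For $\ell\ge1$, take $\rho=\min\{\ell,t\}\,w$. This is at most $4E/3$ because $t\le p$. By \eqref{gen} and $E^2/p=1/\kappa_t$,
\[
\sum_{k=1}^Dc_k(\ell w)^k\le\max\{1,\ell/t\}^D\,e^{53mE\ell w}\le\exp\Big(\ell\Big[\frac Dt+\frac{71m}{\kappa_t}\Big]\Big)\le\Big(\frac n{s^2}\Big)^{\ell/2}.
\]
Summing over $\ell$ gives
\[
V\le\sum_{\ell\ge1}\frac{(2s/\sqrt n)^\ell}{\ell!}=e^{2s/\sqrt n}-1,
\]
as claimed.\qed

\end{document}
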